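\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\newtheorem{setting}[definition]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}

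\title{Commutative algebras of Toeplitz operators on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Toeplitz operator on a weighted Bergman space is the compression of
multiplication by a bounded function, called its symbol.
Grudsky, Quiroga-Barranco and Vasilevski (2006) showed that on the unit disk
a rich self-adjoint space of symbols gives commuting operators for all
weights only if it is invariant under a one-parameter group.
The corresponding statement for the unit ball has been expected, but not
proved. In this paper, we prove it for every bounded symmetric domain:
the symbols are invariant under an explicit abelian group on each component
of the set where they are rich, and on the whole domain if, for example,
they are real-analytic. On the ball of dimension~$n$ this leaves the $n+2$
known algebras. An irreducible domain of higher rank has one such algebra if
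it is of tube type, and none otherwise.
The proof derives from commutativity an abelian algebra of Killing fields,
which makes the domain locally the tangent bundle of a Hessian manifold.
We also show that, without richness, commutativity need not come from any
multiplicity-free group action.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textit{Toeplitz operator}~$T^\lambda_f$ on the weighted Bergman
space~$\cH_\lambda$ of a bounded symmetric domain~$D\subset\C^n$ is
multiplication by a bounded function~$f$, the \textit{symbol}, followed by
the orthogonal projection onto~$\cH_\lambda$. As the weight~$\lambda$ tends
to infinity, these operators quantize~$D$. The problem treated here is to
find the spaces of symbols that generate a commutative $C^*$-algebra for
every weight.

On the unit disk, Grudsky, Quiroga-Barranco and Vasilevski~\cite{GQV06}
proved that such symbols, if they have enough $3$-jets, are invariant under a
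one-parameter group of M\"obius transformations. On the unit ball~$\B^n$,
Quiroga-Barranco and Vasilevski~\cite{QV07} found $n+2$ commutative algebras,
one for each conjugacy class of maximal abelian subgroups. In~\cite{QV08}
they characterized these algebras under geometric assumptions on the level
sets of the symbols. The list was expected to be complete (see the
introduction of~\cite{Vas10}), but this requires some hypothesis. There are
further commutative algebras that are not self-adjoint~\cite{Vas10}, and there
are self-adjoint ones whose symbols are the invariants of a non-abelian
multiplicity-free group~\cite{DOQ15}. To our knowledge, the analogue of the
theorem of~\cite{GQV06} has remained open in every dimension~$n\geq2$.
In this paper, we establish it for all bounded symmetric domains, in the
following terms.

\begin{definition}\label{def:Rich}
A \textit{symbol space} is a complex vector space~$\cS$ of bounded smooth
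functions on~$D$ that contains the constants and is closed under
conjugation.\\
(1)~$\cS$ is \textit{commuting} if there is an unbounded set of
weights~$\lambda$ for which $T^\lambda_fT^\lambda_g=T^\lambda_gT^\lambda_f$
for all~$f,g\in\cS$.\\
(2)~A point~$p\in D$ is \textit{rich} if the differentials of the symbols
at~$p$ span a space of dimension at least~$n$, and their $3$-jets at~$p$ span a
space of dimension at least~$\binom{n+3}{3}$.\\
(3)~$\cS$ is \textit{saturated} if it contains every bounded smooth function
that is constant on each connected component of each common level set
of~$\cS$.
\end{definition}

The rich points form an open set. When~$\cS$ is an algebra, the condition on
$3$-jets follows from the condition on differentials.

\begin{example}\label{exm:Standard}
Consider the following abelian groups of automorphisms.\\
(1)~The ball~$\B^n$ is biholomorphic to
$\{(\zeta,w)\in\C^{n-1}\times\C:\operatorname{Im}w>|\zeta|^2\}$.\\
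(1-i)~The diagonal group~$U(1)^n$ acting on~$\B^n$.\\
(1-ii)~The maps $(\zeta,w)\mapsto(rt\zeta,r^2w)$ with $r>0$ and
$t\in U(1)^{n-1}$.\\
(1-iii)~For~$k=0,\ldots,n-1$ and
$\zeta=(\zeta',\zeta'')\in\C^k\times\C^{n-1-k}$, the maps
\[
(\zeta',\zeta'',w)\mapsto(\zeta'+b,\ t\zeta'',\ w+h+2ib\cdot\zeta'+i|b|^2),
\qquad b\in\R^k,\ t\in U(1)^{n-1-k},\ h\in\R.
\]
(2)~The real translations of the tube~$\R^n+i\Omega$ over an irreducible
symmetric cone~$\Omega$ of rank at least two.\\
(3)~Products of the groups above, acting on the product of their domains.
\end{example}

\begin{proposition}\label{prop:Commutative}
For each of these groups and each weight, the Toeplitz operators with bounded
invariant symbols commute. The bounded real-analytic invariant functions form
a symbol space with a rich point.
\end{proposition}

The first assertion is known; see~\cite{QV07,DOQ15}. A short proof is
included in Section~\ref{sec:Hessian}.

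\begin{definition}
A subgroup of~$\Aut(D)$ is \textit{standard} if some biholomorphism carries
it to a group in Example~\ref{exm:Standard}.
\end{definition}

Our main result is the converse of Proposition~\ref{prop:Commutative}.

\begin{theorem}\label{mthm:Main}
Let~$\cS$ be a commuting symbol space on a bounded symmetric domain~$D$, and
let~$W$ be a connected component of the set of rich points. Then there is a
unique standard subgroup~$A$ such that~$W$ is $A$-invariant and every symbol
is $A$-invariant on~$W$. Every symbol is $A$-invariant on the whole of~$D$
in each of the following cases:\\
(a)~the symbols are real-analytic;\\
(b)~$W$ is dense in~$D$;\\
(c)~$\cS$ is saturated.
\end{theorem}

\begin{corollary}\label{cor:Count}
A bounded symmetric domain carries a commuting symbol space with a rich point
if and only if each irreducible factor is a ball or is of tube type.
Among such spaces of real-analytic symbols, the maximal ones are the spaces
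of all bounded real-analytic invariants of a standard subgroup.
Up to automorphisms, there are $n+2$ of them on~$\B^n$, and exactly one on an
irreducible domain of tube type and rank at least two.
\end{corollary}

Outside the cases (a)--(c), we do not prove that different components of the
rich set have the same group. The central step towards
Theorem~\ref{mthm:Main} is a symmetry statement at a single point.

\begin{proposition}\label{prop:Reflection}
Let~$p$ be a rich point of a commuting symbol space~$\cS$. The common
kernel~$L_p\subset T_pD$ of the differentials of the symbols is Lagrangian,
and there is an antiholomorphic involution~$\sigma_p$ of~$D$ fixing~$p$ with
the following properties:\\
(i)~$d\sigma_p=-1$ on~$L_p$ and $d\sigma_p=1$ on~$L_p^\perp$;\\
(ii)~$f\circ\sigma_p$ and~$f$ have the same $3$-jet at~$p$ for
every~$f\in\cS$.
\end{proposition}

In view of~\cite{DOQ15}, one may ask whether richness can be dropped if
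multiplicity-free groups are allowed in place of abelian ones. The answer is
negative.

\begin{theorem}\label{mthm:Clifford}
For every~$n\geq32$ there is a real quartic polynomial~$F$ on~$\C^n$ such
that the algebra~$\cS$ generated by~$1$, $|z|^2$ and~$F$ has the following
properties on~$\B^n$, for every weight.\\
(1)~The Toeplitz operators with symbols in~$\cS$ commute.\\
(2)~If a subgroup~$H\subset\Aut(\B^n)$ leaves every element of~$\cS$
invariant, then there are two $H$-invariant polynomial symbols whose Toeplitz
operators do not commute.
\end{theorem}

The strategy for Theorem~\ref{mthm:Main} comes from Sakamoto~\cite{Sak26}.
That paper classifies Hessian manifolds of constant Hessian sectional
curvature by converting the local data into an $n$-dimensional abelian
algebra of Killing fields on a complex space form, and then listing such
algebras. Its groups for positive curvature are those of
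Example~\ref{exm:Standard}~(1). A similar correspondence for tube
realizations of CR manifolds, which also involves antiholomorphic
involutions, is due to Fels and Kaup~\cite{FK08}. In both works the abelian
symmetry is part of the data, whereas here it must be extracted from operator
identities. As in~\cite{GQV06}, we use the asymptotic expansion of a
commutator, whose general theory is developed in~\cite{Eng02}. We need only
the part of the expansion that measures the failure of a reflection symmetry,
and this part is linear.

The paper is arranged as follows. Section~\ref{Sec:Toeplitz} treats invariant
symbols and reduces Theorem~\ref{mthm:Main} to a local statement
(Proposition~\ref{prop:Local}). Section~\ref{Sec:Killing} proves
Proposition~\ref{prop:Reflection} and constructs the Killing fields.
Section~\ref{Sec:Subgroups} classifies the resulting subgroups and completes
the proof. Section~\ref{Sec:Clifford} proves Theorem~\ref{mthm:Clifford}.

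\section{Toeplitz operators with invariant symbols}\label{Sec:Toeplitz}
In this section, we fix notation, prove Proposition~\ref{prop:Commutative},
and deduce Theorem~\ref{mthm:Main} from its local version.

\subsection{Weighted Bergman spaces}
We collect the standard facts that will be used.

\begin{setting}\label{set:Domain}
Let~$D\subset\C^n$ be a bounded symmetric domain in its Harish-Chandra
realization, so that~$D$ is convex and circular. Let~$K$ be its Bergman
kernel, normalized by~$K(z,0)=1$. We choose linear coordinates in which
\begin{equation}\label{eq:Phi}
\Phi(z):=\log K(z,z)=|z|^2+\Phi_4(z,\bar z)+O(|z|^6),
\end{equation}
where~$\Phi_4$ has bidegree~$(2,2)$. We give~$D$ the Bergman metric, with
K\"ahler form~$\omega$. Let~$G$ be the identity component of~$\Aut(D)$. Its Lie
algebra~$\fg$ consists of the holomorphic Killing fields.
\end{setting}

\begin{note}\label{not:LowerBound}
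Expanding~$K$ in an orthonormal basis of homogeneous polynomials gives
$K(z,z)\geq1+|z|^2$. Since~$D$ is bounded, $\Phi\geq c|z|^2$ on~$D$ for
some~$c>0$.
\end{note}

\begin{fact}[\cite{Hel78}]\label{fac:Symmetric}
(1)~$D$ is a simply connected symmetric space of nonpositive curvature.
The group~$G$ is semisimple and acts transitively and properly, and
$\fg\cap i\fg=0$.\\
(2)~An isometry between connected open subsets of~$D$ extends to an isometry
of~$D$. A linear isometry of~$T_pD$ that preserves the curvature tensor is the
differential of an isometry of~$D$.
\end{fact}

Since~$G$ is semisimple, its action has an equivariant moment map. Thus each
$X\in\fg$ is the Hamiltonian field of a real-analytic function~$h_X$, and
\begin{equation}\label{eq:Moment}
Xh_Y=\pm\,\omega(X,Y)=\pm\,h_{[X,Y]}\qquad(X,Y\in\fg),
\end{equation}
with signs depending on conventions.

A \textit{weight} is a real number~$\lambda$ for which
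$K(z,z)^{1-\lambda}dV$ is a finite measure, where~$dV$ is Lebesgue measure.
Every~$\lambda\geq1$ is a weight. Let~$\mu_\lambda$ be this measure normalized
to have mass one, and let $\cH_\lambda\subset L^2(\mu_\lambda)$ be the subspace
of holomorphic functions. Then~$T_f^\lambda$ is defined by
$\langle T_f^\lambda\psi,\chi\rangle=\int f\psi\bar\chi\,d\mu_\lambda$.
We omit~$\lambda$ when it is fixed.

\begin{fact}[\cite{FK90}]\label{fac:Bergman}
Polynomials are dense in~$\cH_\lambda$, and the reproducing kernel
is~$K^\lambda$. Put $k_w:=K(\cdot,w)^\lambda/K(w,w)^{\lambda/2}$.
For~$\gamma\in\Aut(D)$, the operator
$V_\gamma\psi:=(\psi\circ\gamma)\,k_{\gamma^{-1}(0)}$ is unitary, and
\begin{equation}\label{eq:Covariance}
V_\gamma\psi\,\overline{V_\gamma\chi}\,e^{-\lambda\Phi}
=(\psi\bar\chi\,e^{-\lambda\Phi})\circ\gamma .
\end{equation}
\end{fact}

\begin{note}\label{not:Berezin}
The measure $d\iota:=e^\Phi dV$ is invariant. Hence
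$V_\gamma T_fV_\gamma^{-1}=T_{f\circ\gamma}$, and~$V_\gamma k_{\gamma z}$ is a
unimodular multiple of~$k_z$. The same holds for an antiholomorphic
bijection~$\gamma$ and real~$f$, with an antiunitary~$V_\gamma$.
The \textit{Berezin symbol} $B[T](z):=\langle Tk_z,k_z\rangle$ of a bounded
operator~$T$ is real-analytic and determines~$T$. It satisfies
$B[V_\gamma TV_\gamma^{-1}]=B[T]\circ\gamma$ for holomorphic~$\gamma$, and
$B[V_\gamma TV_\gamma^{-1}]=\overline{B[T]\circ\gamma}$ for
antiholomorphic~$\gamma$.
\end{note}

\subsection{Lagrangian subgroups and Hessian structures}\label{sec:Hessian}
We now prove Proposition~\ref{prop:Commutative}, using the local description
of~$D$ as the tangent bundle of a Hessian manifold.

\begin{definition}
A \textit{Lagrangian subgroup} is an $n$-dimensional connected abelian Lie
subgroup~$A\subset G$ that has an $n$-dimensional orbit. We write~$\fa$ for its
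Lie algebra.
\end{definition}

By~\eqref{eq:Moment}, the orbits of~$A$ are isotropic and the
functions~$h_X$, $X\in\fa$, are $A$-invariant. The groups of
Example~\ref{exm:Standard} are closed, and each has an orbit of
dimension~$n$. So standard subgroups are closed Lagrangian subgroups.

\begin{lemma}\label{lem:Hessian}
For a Lagrangian subgroup~$A$, there is an antiholomorphic
isometry~$\sigma$ of~$D$ that preserves every $A$-invariant real-analytic
function.
\end{lemma}
\begin{proof}
At a point of a Lagrangian orbit, a basis of~$\fa$ is a commuting holomorphic
frame. So there are local holomorphic coordinates $w=\theta+iv$ in
which~$\fa$ consists of the translations in~$v$. The metric
coefficients~$g_{j\bar k}$ do not depend on~$v$, and they are real because the
orbits are isotropic. (The K\"ahler condition then says that
$g_{j\bar k}(\theta)$ is a Hessian metric, as in \cite[Section~3]{Sak26}.)
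Thus $w\mapsto\bar w$ is a local isometry. By Fact~\ref{fac:Symmetric} it
extends to an isometry~$\sigma$, which is antiholomorphic by analyticity.
An invariant function depends only on~$\theta$ in these coordinates. If it is
real-analytic, it is therefore $\sigma$-invariant on~$D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Commutative}]
We use the involution argument of~\cite{FT99,Kob05}. Let~$f,g$ be real,
bounded and $A$-invariant. Then~$B[T_f]$ is real and $A$-invariant, hence
$\sigma$-invariant. So~$V_\sigma$ commutes with~$T_f$, and likewise with~$T_g$.
It follows that $B[T_fT_g]=\overline{B[T_fT_g]\circ\sigma}$.
The function~$B[T_fT_g]$ is also $A$-invariant, hence $\sigma$-invariant, and
so it is real. Thus~$T_fT_g$ is self-adjoint, which means that~$T_f$ and~$T_g$
commute.

For a basis $X_1,\ldots,X_n$ of~$\fa$, the invariant functions
$\arctan h_{X_j}$ are bounded and real-analytic. Their differentials are
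independent along every $n$-dimensional orbit. This proves the second
assertion.
\end{proof}

\subsection{Reduction to a local problem}
We derive Theorem~\ref{mthm:Main} from the next proposition, whose proof is
completed in Section~\ref{sec:Proofs}.

\begin{proposition}\label{prop:Local}
Let~$p$ be a rich point of a commuting symbol space~$\cS$. There are a
standard subgroup~$A$ and an open neighborhood~$V$ of~$p$ such that, for
every~$q\in V$,
\[
\fa=\{X\in\fg:\ Xf=0\text{ near }q\text{ for all }f\in\cS\},
\]
and the common level set of~$\cS$ through~$q$ meets~$V$ only in points of the
orbit~$Aq$.
\end{proposition}

Case (c) needs a continuation principle. Let~$A$ be standard, with Haar
measure~$da$. For~$b\in C_c^\infty(D)$ put $b_A(z):=\int_Ab(az)\,da$.
For a relatively compact open set~$U\subset D$, the set
$\{a\in A:az\in U\}$ lies in a translate of
$\{a\in A:aU\cap U\neq\emptyset\}$. By properness, its measure is therefore
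bounded independently of~$z$. In particular, $b_A$ is a bounded smooth
invariant function.

\begin{lemma}\label{lem:Continuation}
Fix a weight, a bounded self-adjoint operator~$T$ on~$\cH_\lambda$, and a
nonempty open set~$W\subset D$. If~$T$ commutes with~$T_{b_A}$ for all
$b\in C_c^\infty(W)$, then it does so for all~$b\in C_c^\infty(D)$.
\end{lemma}
\begin{proof}
For~$\psi\in\cH_\lambda$ and a relatively compact open set~$U$,
\eqref{eq:Covariance} gives
\[
\int_A\int_U|V_a\psi|^2\,d\mu_\lambda\,da
=\int_D|\psi(z)|^2\,\bigl|\{a\in A:z\in aU\}\bigr|\,d\mu_\lambda(z)<\infty .
\]
By the Cauchy estimates, $z\mapsto(a\mapsto V_a\psi(z))$ is a holomorphic map
from~$D$ to~$L^2(A)$. Hence, for $\psi,\chi\in\cH_\lambda$, the function
\[
\Theta_{\psi,\chi}(z):=\int_A(\psi\bar\chi e^{-\lambda\Phi})(az)\,da
=e^{-\lambda\Phi(z)}\int_AV_a\psi(z)\overline{V_a\chi(z)}\,da
\]
is real-analytic. By Fubini's theorem,
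$\langle[T_{b_A},T]\psi,\chi\rangle$ is a constant multiple of
\[
\int_Db\,(\Theta_{T\psi,\chi}-\Theta_{\psi,T\chi})\,d\iota .
\]
By hypothesis, $\Theta_{T\psi,\chi}-\Theta_{\psi,T\chi}$ vanishes on~$W$.
So it vanishes on~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:Main}]
The algebra~$\fa$ of Proposition~\ref{prop:Local} is locally constant
on~$W$, hence constant. It contains every element of~$\fg$ that annihilates the
symbols on~$W$, so uniqueness follows by comparing dimensions.

Let~$p\in W$ and~$X\in\fa$, and suppose that $\exp(tX)p\in W$ for
$0\leq t<t_0$. For each such~$t$ and each~$f\in\cS$, the functions
$f\circ\exp(tX)$ and~$f$ agree near~$p$. By continuity, their $3$-jets at~$p$
also agree for~$t=t_0$. So $\exp(t_0X)p$ is rich, and it lies in~$W$.
Thus~$W$ is $A$-invariant, and the symbols are invariant on it.
Cases (a) and (b) follow from the identity theorem and from continuity.

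Assume (c). The orbits in~$W$ are closed in~$D$, and by
Proposition~\ref{prop:Local} they are open in the common level sets.
So a component of a common level set either lies in one orbit or misses~$W$.
Therefore $b_A\in\cS$ for every $b\in C_c^\infty(W)$.
Let~$g\in\cS$ be real. By Lemma~\ref{lem:Continuation}, $T_g^\lambda$ commutes
with~$T^\lambda_{b_A}$ for all $b\in C_c^\infty(D)$ and an unbounded set of
weights. Corollary~\ref{cor:Poisson} below then gives $\{g,b_A\}=0$ for
real~$b$. For~$X\in\fa$ we have $(h_Xb)_A=h_Xb_A$, so
\[
0=\{g,h_Xb_A\}=b_A\{g,h_X\}.
\]
At any given point we can choose~$b$ with~$b_A\neq0$. Hence~$Xg=0$ on~$D$.
\end{proof}

\section{Killing fields from commuting Toeplitz operators}\label{Sec:Killing}
In this section, we expand a commutator at one point, prove
Proposition~\ref{prop:Reflection}, and then differentiate the
reflections~$\sigma_p$ with respect to~$p$.

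\subsection{Toeplitz operators on Fock space}\label{sec:Fock}
We first solve a linear equation in the flat model.
Put $d\nu_0:=\pi^{-n}e^{-|z|^2}dV$. For a polynomial $a(z,\bar z)$, let~$S_a$
be the Toeplitz operator for~$\nu_0$, acting on holomorphic polynomials. Then
$S_{\bar z^\beta z^\alpha}=\partial^\beta\circ z^\alpha$. So $a\mapsto S_a$ is
injective, and $S_aS_b=S_{a\star b}$, where
\begin{equation}\label{eq:Star}
a\star b:=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,
\partial_z^\alpha a\;\partial_{\bar z}^\alpha b .
\end{equation}
Brackets of polynomials will denote commutators for~$\star$.

We use the variables $x:=z+\bar z$ and $y:=z-\bar z$. A polynomial is called
\textit{even} or \textit{odd} according to its parity in~$y$, and~$a^-$ denotes
the odd part of~$a$. For polynomials~$\kappa$ and~$a$, put
\[
M_\kappa(a):=\tfrac12(\kappa\star a+a\star\kappa)-\kappa a .
\]

\begin{note}\label{not:Parity}
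By~\eqref{eq:Star}, exchanging~$z$ and~$\bar z$ is an anti-automorphism
for~$\star$. So, for even~$a$, the even part of~$[a,b]$ is~$[a,b^-]$, and the odd
part of~$M_\kappa(a)$ is~$M_{\kappa^-}(a)$.
\end{note}

\begin{lemma}\label{lem:Linear}
Let $w_1,\ldots,w_n$ be odd homogeneous polynomials, all of degree~$2$ or all
of degree~$3$. Let~$\kappa$ be an odd polynomial of bidegree~$(2,2)$
in~$(z,\bar z)$. For a polynomial $\phi=\phi(x)$, put
\[
\delta\phi:=\sum_j\frac{\partial\phi}{\partial x_j}\,w_j+M_\kappa(\phi).
\]
If $[\phi,\delta\chi]=[\chi,\delta\phi]$ for all $\phi(x),\chi(x)$ of degree
at most~$3$, then $\kappa=0$ and $w_1=\cdots=w_n=0$.
\end{lemma}
\begin{proof}
We use the formal power series $e_\xi:=e^{\xi\cdot x}$ and the shifts
\[
(s_\xi a)(z,\bar z):=a(z,\bar z-\xi),\qquad
(t_\xi a)(z,\bar z):=a(z-\xi,\bar z).
\]
By~\eqref{eq:Star}, $e_\xi\star a=e_\xi\,s_\xi a$ and
$a\star e_\xi=e_\xi\,t_\xi a$. Hence
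\begin{align*}
\delta e_\eta&=e_\eta\bigl(\eta\cdot w+\tfrac12(s_\eta+t_\eta-2)\kappa\bigr),\\
[e_\xi,e_\eta a]&=e^{-\xi\cdot\eta}e_{\xi+\eta}\,(s_\xi-t_\xi)a .
\end{align*}
It follows that
$[e_\xi,\delta e_\eta]-[e_\eta,\delta e_\xi]
=e^{-\xi\cdot\eta}e_{\xi+\eta}E$, where
\begin{align*}
E:={}&(s_\xi-t_\xi)(\eta\cdot w)-(s_\eta-t_\eta)(\xi\cdot w)\\
&+(s_\xi-1)(t_\eta-1)\kappa-(s_\eta-1)(t_\xi-1)\kappa .
\end{align*}
By hypothesis, the left side has no terms of degree at most~$3$ in each
of~$\xi$ and~$\eta$. The factor in front of~$E$ is an invertible power series,
so the same is true of~$E$.

The first line of~$E$ has no part of bidegree~$(2,2)$ in~$(\xi,\eta)$. That
part of the second line is
$\kappa(\eta,\xi)-\kappa(\xi,\eta)=2\kappa(\eta,\xi)$. So~$\kappa=0$.

Next, $s_\xi-t_\xi=2e^{-\xi\cdot\partial_x}\sinh(\xi\cdot\partial_y)$.
The parts of~$E$ of bidegrees $(1,1)$, $(2,1)$ and~$(3,1)$ therefore give
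\begin{gather}
\partial_{y_k}w_j=\partial_{y_j}w_k,\qquad
(\partial_{x_l}\partial_{y_k}+\partial_{x_k}\partial_{y_l})w_j=0,
\label{eq:First}\\
\bigl(3(\xi\cdot\partial_x)^2(\xi\cdot\partial_y)
+(\xi\cdot\partial_y)^3\bigr)w_j=0.\label{eq:Third}
\end{gather}
By~\eqref{eq:First}, the array $\partial_{x_l}\partial_{y_k}w_j$ is symmetric
in~$(j,k)$ and skew in~$(k,l)$. Such an array vanishes. Since~$w_j$ is odd, it
follows that~$w_j$ depends only on~$y$. By~\eqref{eq:Third}, its degree is at
most~$2$. An odd polynomial in~$y$ of degree at most~$2$ is linear,
so~$w_j=0$.
\end{proof}

\subsection{Expansion of a commutator}
We compare~$\cH_\lambda$ with Fock space near the origin of~$D$.

\begin{lemma}\label{lem:Expansion}
Let~$f,g$ be real bounded smooth functions on~$D$ whose Toeplitz operators
commute for an unbounded set of weights. Suppose that they vanish at~$0$ to
orders at least~$k$ and~$l$, respectively. Let~$f_j$ and~$g_j$ be their
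homogeneous Taylor terms of degrees~$k+j$ and~$l+j$. Then
\begin{gather}
[f_0,g_0]=0,\qquad [f_0,g_1]+[f_1,g_0]=0,\label{eq:Order1}\\
[f_0,g_2+M_{\Phi_4}(g_0)]+[f_1,g_1]+[f_2+M_{\Phi_4}(f_0),g_0]=0.
\label{eq:Order2}
\end{gather}
\end{lemma}
\begin{proof}
Put $\eps:=(\lambda-1)^{-1/2}$. Up to a constant factor in the norm, dilation
identifies~$\cH_\lambda$ with the space of holomorphic functions
in~$L^2(\eps^{-1}D,\nu_\eps)$, where
\[
d\nu_\eps:=\pi^{-n}e^{-\Phi(\eps z)/\eps^2}dV .
\]
Write~$\langle\cdot,\cdot\rangle_\eps$ for the inner product and~$S^\eps_a$
for the Toeplitz operators of this space. For each polynomial~$a$,
\begin{equation}\label{eq:Laplace}
\int a\,d\nu_\eps=\int a\,(1-\eps^2\Phi_4)\,d\nu_0+O(\eps^4).
\end{equation}
Indeed, we can expand the exponential by~\eqref{eq:Phi} on
$|z|\leq\eps^{-1/4}$, and the remaining region is negligible by
Note~\ref{not:LowerBound}.

Let~$\psi$ be a holomorphic polynomial. By circular symmetry, $a\psi$ is
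orthogonal to all homogeneous holomorphic polynomials of degree greater than
$\deg a+\deg\psi$. So~$S_a^\eps\psi$ lies in a finite-dimensional space of
polynomials that does not depend on~$\eps$, and~$S_{\Phi_4}$ preserves this
space. Apply~\eqref{eq:Laplace} to both sides of
$\langle S_a^\eps\psi,\chi\rangle_\eps=\int a\psi\bar\chi\,d\nu_\eps$.
This gives $(1-\eps^2S_{\Phi_4})S_a^\eps\psi
=(S_a-\eps^2S_{\Phi_4a})\psi+O(\eps^4)$, that is,
\begin{equation}\label{eq:Perturbation}
S_a^\eps\psi=S_a\psi+\eps^2S_{\Phi_4\star a-\Phi_4a}\psi+O(\eps^4).
\end{equation}

Since~$f$ is bounded and smooth, on the whole of~$\eps^{-1}D$ we have
\[
\eps^{-k}f(\eps z)=a_\eps+O(\eps^3|z|^{k+3}),\qquad
a_\eps:=f_0+\eps f_1+\eps^2f_2 .
\]
Define~$b_\eps$ from~$g$ in the same way. Replacing $\eps^{-k}f(\eps z)$
by~$a_\eps$ changes the Toeplitz operator, applied to~$\psi$, by a vector of
norm~$O(\eps^3)$. The same holds for~$g$. Commutativity and self-adjointness
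now give, for all holomorphic polynomials~$\psi,\chi$,
\[
\langle S^\eps_{b_\eps}\psi,S^\eps_{a_\eps}\chi\rangle_\eps
-\langle S^\eps_{a_\eps}\psi,S^\eps_{b_\eps}\chi\rangle_\eps=O(\eps^3)
\]
along a sequence~$\eps\to0$. The polynomial
$[S^\eps_{a_\eps},S^\eps_{b_\eps}]\psi$ has bounded degree, so it
is~$O(\eps^3)$ along this sequence.

We insert~\eqref{eq:Perturbation} and compare the coefficients of $1$, $\eps$
and~$\eps^2$. This yields~\eqref{eq:Order1}. It also yields~\eqref{eq:Order2}
with~$M_{\Phi_4}(a)$ replaced by
\[
\Phi_4\star a-\Phi_4a=M_{\Phi_4}(a)+\tfrac12[\Phi_4,a].
\]
By the Jacobi identity, the additional terms add up to
$\frac12[\Phi_4,[f_0,g_0]]=0$.
\end{proof}

\begin{corollary}\label{cor:Poisson}
Two real bounded smooth functions whose Toeplitz operators commute for an
unbounded set of weights have zero Poisson bracket on~$D$.
\end{corollary}
\begin{proof}
By Note~\ref{not:Berezin} it is enough to check this at~$0$. Subtract
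constants and take~$k=l=1$. By~\eqref{eq:Star}, $[f_0,g_0]$ is a nonzero
constant times~$\{f,g\}(0)$.
\end{proof}

\subsection{Reflections at rich points}
We combine Lemmas~\ref{lem:Linear} and~\ref{lem:Expansion}.

\begin{note}\label{not:Fibration}
Let~$p$ be a rich point of a commuting symbol space~$\cS$. Choose real symbols
$u=(u_1,\ldots,u_n)$ with independent differentials at~$p$. Let~$V$ be a
connected neighborhood of~$p$, consisting of rich points, on which~$u$ is the
projection of a product of two boxes. By Corollary~\ref{cor:Poisson}, the
differentials of the real symbols span an isotropic subspace at each point,
and such a subspace has dimension at most~$n$. So the fibers of~$u|_V$ are
Lagrangian, and every symbol is a smooth function of~$u$ on~$V$.
\end{note}

\begin{proof}[Proof of Proposition~\ref{prop:Reflection}]
We may assume that~$p=0$ and~$u(0)=0$. The linear part of~$u_j$
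is~$\ell_j+\bar\ell_j$ for a complex linear form~$\ell_j$. By
Corollary~\ref{cor:Poisson}, the Hermitian Gram matrix of the~$\ell_j$ is real.
After a real linear change of~$u$ and a unitary change of~$z$, we can therefore
write
\[
u=x+q+c+O(|z|^4),
\]
where~$q$ and~$c$ are homogeneous of degrees~$2$ and~$3$. Then~$L_0=i\R^n$.

By Note~\ref{not:Fibration}, the $3$-jet of a symbol is that of a polynomial
in~$u$ of degree at most~$3$. These polynomials form a space of
dimension~$\binom{n+3}{3}$, so all of them occur. Thus, for each real
homogeneous polynomial~$\phi$ of degree $k\in\{1,2,3\}$, there is a real
symbol $f=\phi(u)+\rho(u)$ near~$0$, where~$\rho$ is smooth and vanishes to
order~$4$. In the notation of Lemma~\ref{lem:Expansion},
\[
f_0=\phi(x),\qquad f_1^-=\sum_j\frac{\partial\phi}{\partial x_j}\,q_j^- .
\]
Choose~$g$ in the same way from a second polynomial~$\chi$.

By Note~\ref{not:Parity}, the even part of the second equation
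in~\eqref{eq:Order1} is $[f_0,g_1^-]=[g_0,f_1^-]$. By bilinearity, this is the
hypothesis of Lemma~\ref{lem:Linear} with~$w=q^-$ and~$\kappa=0$.
Hence~$q^-=0$.

Now~$f_1$ and~$g_1$ are even, so~$[f_1,g_1]$ is odd. Moreover
$f_2^-=\sum_j(\partial\phi/\partial x_j)\,c_j^-$, and similarly for~$g$.
The even part of~\eqref{eq:Order2} is therefore the hypothesis of
Lemma~\ref{lem:Linear} with~$w=c^-$ and~$\kappa=\Phi_4^-$. Hence~$c^-=0$
and~$\Phi_4^-=0$.

On unit vectors, $\Phi_4$ is a constant multiple of the holomorphic sectional
curvature at~$0$, and this curvature determines the curvature tensor.
So complex conjugation on~$T_0D$ preserves the curvature tensor. By
Fact~\ref{fac:Symmetric}, it is the differential of an isometry~$\sigma_0$.
The complex structure is parallel, so~$\sigma_0$ is antiholomorphic.
By H.~Cartan's linearity theorem for bounded circular domains,
$\sigma_0(z)=\bar z$. Property~(i) is now clear. Since~$q$ and~$c$ are even,
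$u\circ\sigma_0-u=O(|z|^4)$, and this gives~(ii).
\end{proof}

\subsection{From reflections to an abelian group}
The last step is a stabilization argument in the manner of
Singer~\cite{Sin60}.

\begin{proposition}\label{prop:Killing}
The conclusion of Proposition~\ref{prop:Local} holds with a Lagrangian
subgroup~$A$ in place of a standard one.
\end{proposition}
\begin{proof}
Take~$u$ and~$V$ as in Note~\ref{not:Fibration}. For~$q\in V$ and~$j=1,2$, put
\[
\fa^j_q:=\{X\in\fg:\ \text{the $j$-jet of $Xu$ at $q$ vanishes}\}.
\]
Thus $\fa^2_q\subset\fa^1_q$.

Evaluation at~$q$ maps~$\fa^1_q$ injectively into $L_q=\ker du_q$. Indeed, let
$X\in\fa_q^1$ vanish at~$q$. Then $du_q\circ dX_q=0$. The image of~$dX_q$ is a
complex subspace of the Lagrangian subspace~$L_q$, so~$dX_q=0$. A Killing field
with vanishing $1$-jet is zero.

We show that evaluation maps~$\fa^2_q$ onto~$L_q$. For~$r\in V$ we have
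$\sigma_r=\exp_r\circ\,d\sigma_r\circ\exp_r^{-1}$, and~$d\sigma_r$ is determined
by~$L_r$. So~$\sigma_r(z)$ is smooth in~$(r,z)$. Let~$r(t)$ be a curve in~$V$
with~$r(0)=q$ and $r'(0)=v\in L_q$, and define
\[
X:=\frac{d}{dt}\Big|_{t=0}\sigma_{r(t)}\circ\sigma_q\in\fg .
\]
Differentiating $\sigma_{r(t)}(r(t))=r(t)$ gives $X(q)-v=v$.
Next, put $\Delta(t,z):=u(\sigma_{r(t)}z)-u(z)$. By
Proposition~\ref{prop:Reflection}, all derivatives of~$\Delta$ of order at
most~$3$ in the real coordinates of~$z$ vanish at~$(t,r(t))$. Differentiating
those of order at most~$2$ in~$t$, we find that
$\partial_t\Delta(0,\cdot)=(Xu)\circ\sigma_q$ has vanishing $2$-jet at~$q$.
So~$X\in\fa_q^2$ and~$X(q)=2v$.

Consequently $\fa_q^1=\fa_q^2$ has dimension~$n$ for all~$q\in V$. These
spaces are the kernels of a bundle map of constant rank, so they form a smooth
subbundle of~$V\times\fg$. Let $q\mapsto X_q$ be a section of it.
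Differentiating the condition $X_q\in\fa^2_q$ with respect to~$q$ shows that
every first derivative of the section lies in~$\fa^1_q$. So the subbundle is
parallel for the trivial connection, and~$\fa:=\fa_q^1$ does not depend on~$q$.

The elements of~$\fa$ annihilate~$u$, and hence all symbols, on~$V$.
Conversely, an element of~$\fg$ that annihilates~$u$ near~$q$ lies
in~$\fa_q^1=\fa$. For~$X,Y\in\fa$ we have $\omega(X,Y)=0$ on~$V$,
so~$[X,Y]=0$ by~\eqref{eq:Moment}. Thus~$A:=\exp\fa$ is a Lagrangian subgroup.
Finally, $\fa$ spans the tangent spaces of the connected fibers of~$u|_V$, so
each fiber lies in an orbit.
\end{proof}

\section{Lagrangian subgroups and standard subgroups}\label{Sec:Subgroups}
In this section, we treat the irreducible domains and then their products,
in order to prove the following statement.

\begin{proposition}\label{prop:Classification}
Every Lagrangian subgroup of~$G$ is standard.
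\end{proposition}

\subsection{$D=\B^n$}
For the ball the classification is available in the literature.

\begin{fact}[\cite{ORWZ90}; see also \cite{QV08,Sak26}]\label{fac:Ball}
Every $n$-dimensional connected abelian subgroup of $\Aut(\B^n)=PU(n,1)$ is
conjugate to exactly one of the $n+2$ groups in
Example~\ref{exm:Standard}~(1).
\end{fact}

\begin{remark}
By \cite[Section~4]{Sak26}, the spaces of free orbits of these groups are the
standard Hessian manifolds of positive constant Hessian sectional curvature.
In the cases (a)--(c) of Theorem~\ref{mthm:Main}, the symbols on~$\B^n$ are
therefore functions on one of these manifolds.
\end{remark}

\subsection{Irreducible domains of higher rank}
Let~$D$ be irreducible of rank at least two. In our coordinates
$\fg_\C=\fg_{-1}\oplus\fg_0\oplus\fg_1$, where~$\fg_j$ consists of homogeneous
polynomial vector fields of degree~$j+1$, and~$\fg_{-1}$ contains all constant
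fields. We put~$\fg_2:=0$.

\begin{fact}[\cite{Yam93}]\label{fac:Prolongation}
The algebra~$\fg_\C$ is the full prolongation of $(\fg_{-1},\fg_0)$. In
particular, for~$d=2,3$, a homogeneous polynomial vector field~$Q$ of
degree~$d$ with $[\fg_{-1},Q]\subset\fg_{d-2}$ belongs to~$\fg_{d-1}$.
\end{fact}

\begin{fact}\label{fac:Parabolic}
(1)~Two parabolic subalgebras of~$\fg$ whose complexifications are conjugate
under the adjoint group of~$\fg_\C$ are conjugate under~$G$~\cite{BT65}.\\
(2)~The Shilov boundary of~$D$ is the only compact $G$-orbit in the compact
dual of~$D$. Its real dimension is~$n$ if and only if~$D$ is of tube
type~\cite{KW65,Wol72}.
\end{fact}

For related uniqueness results on commutative group actions on flag
varieties, see~\cite{Dev15,BGT20}.

\begin{lemma}\label{lem:HigherRank}
If~$G$ has a Lagrangian subgroup, then~$D$ is of tube type, and the subgroup is
conjugate to the group of Example~\ref{exm:Standard}~(2).
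\end{lemma}
\begin{proof}
We may assume that the orbit of~$0$ is Lagrangian. Then~$\fa_\C$ consists of
fields $X_v=v+L_v+Q_v$, depending linearly on~$v\in\C^n$, with~$L_v\in\fg_0$
and~$Q_v\in\fg_1$. The constant term of $[X_v,X_w]=0$ says that
$L_v(w)=L_w(v)$. So $L_v=[v,P]$ for a quadratic field~$P$, and~$P\in\fg_1$ by
Fact~\ref{fac:Prolongation}. Applying $\exp(\operatorname{ad}P)$, we obtain
commuting fields~$v+Q'_v$ with~$Q'_v\in\fg_1$. Now
$\partial_vQ'_w=\partial_wQ'_v$, so $Q'_v=[v,C]$ for a cubic field~$C$.
By Fact~\ref{fac:Prolongation}, $C=0$. Thus~$\fa_\C$ is conjugate
to~$\fg_{-1}$.

It follows that the normalizer~$\fp$ of~$\fa$ in~$\fg$ is a parabolic
subalgebra with nilradical~$\fa$, and that~$\fp_\C$ is conjugate to
$\fg_{-1}\oplus\fg_0$. By Fact~\ref{fac:Parabolic}~(1), any two Lagrangian
subgroups are conjugate.

The image of~$\fp$ under a Cartan involution is an opposite parabolic
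subalgebra. Its complexification is conjugate to $\fg_0\oplus\fg_1$, so it is
the isotropy algebra of a point of the compact dual. The $G$-orbit of this
point is compact and has real dimension $\dim\fa=n$. By
Fact~\ref{fac:Parabolic}~(2), $D$ is of tube type. The translations of its tube
realization form a Lagrangian subgroup, which finishes the proof.
\end{proof}

\subsection{Products and proofs of the main results}\label{sec:Proofs}
It remains to split a Lagrangian subgroup along the irreducible factors.

\begin{proof}[Proof of Proposition~\ref{prop:Classification}]
Let $D=D_1\times\cdots\times D_s$ be the decomposition into irreducible
domains, of dimensions~$n_1,\ldots,n_s$. Let $p=(p_1,\ldots,p_s)$ lie on a
Lagrangian orbit, and let~$\fa_j$ be the projection of~$\fa$ to the Lie algebra
of~$\Aut(D_j)$. The abelian algebra $\fa_j\oplus i\fa_j$ spans the holomorphic
tangent space at~$p_j$. A holomorphic field that vanishes at~$p_j$ and commutes
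with a holomorphic frame is zero. So evaluation at~$p_j$ is injective on
$\fa_j\oplus i\fa_j$, and $\dim\fa_j=n_j$. Counting dimensions gives
$\fa=\fa_1\oplus\cdots\oplus\fa_s$, and each~$\exp\fa_j$ is a Lagrangian
subgroup for~$D_j$. Now apply Fact~\ref{fac:Ball} and
Lemma~\ref{lem:HigherRank}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Local}]
Combine Propositions~\ref{prop:Killing} and~\ref{prop:Classification}.
\end{proof}

This also completes the proof of Theorem~\ref{mthm:Main}.

\begin{proof}[Proof of Corollary~\ref{cor:Count}]
The first assertion follows from Proposition~\ref{prop:Commutative} and
Theorem~\ref{mthm:Main}. For a standard subgroup~$A$, let~$\cS_A$ be the space
of its bounded real-analytic invariants. By Theorem~\ref{mthm:Main}~(a), every
commuting space of real-analytic symbols with a rich point lies in
some~$\cS_A$. By the uniqueness in that theorem, $\cS_A\subset\cS_{A'}$
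forces~$A=A'$. So the maximal spaces are the~$\cS_A$, and they are counted by
Fact~\ref{fac:Ball} and Lemma~\ref{lem:HigherRank}.
\end{proof}

\section{Commuting symbols from Clifford systems}\label{Sec:Clifford}
In this section, we prove Theorem~\ref{mthm:Clifford}. We use the usual
coordinates on~$\B^n$, in which every~$\mu_\lambda$ is radial. Let~$\cP_d$ be
the space of homogeneous holomorphic polynomials of degree~$d$ on~$\C^n$.

\begin{setting}
Let $P_1,\ldots,P_{11}$ be Hermitian matrices of size~$32$ with
$P_jP_k+P_kP_j=2\delta_{jk}$. They act irreducibly on~$\C^{32}$, and their
product is a scalar. We extend them by zero to
$\C^n=\C^{32}\oplus\C^{n-32}$. For~$x\in\R^{11}$ and~$z\in\C^n$, put
\[
P(x):=\sum_jx_jP_j,\qquad m(z):=(\langle P_jz,z\rangle)_j\in\R^{11},\qquad
F(z):=|m(z)|^2 .
\]
\end{setting}

For~$n=32$, the regular level sets of~$F$ on the unit sphere are
isoparametric hypersurfaces of the type constructed by Ferus, Karcher and
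M\"unzner~\cite{FKM81}.

\subsection{Commutativity}
We first work on Fock space, in the notation of Section~\ref{sec:Fock}.

\begin{lemma}\label{lem:CliffordFock}
The operators~$S_{F^j}$, $j\geq0$, commute on each~$\cP_d$.
\end{lemma}
\begin{proof}
For a matrix~$C$, write $\Gamma(C)\psi:=\psi\circ C$. For~$|x|=t<1$, the matrix
$C_x:=1-P(x)$ is positive definite, with determinant~$(1-t^2)^{16}$.
The adjoint of~$\Gamma(C)$ on Fock space is~$\Gamma(C^*)$, so a linear change
of variables gives
\[
\int e^{x\cdot m(z)}\psi\bar\chi\,d\nu_0
=(1-t^2)^{-16}\int\bigl(\Gamma(C_x^{-1})\psi\bigr)\bar\chi\,d\nu_0
\qquad(\psi,\chi\in\cP_d).
\]
The mean of~$e^{x\cdot m}$ over the sphere~$|x|=t$ is
$\sum_jb_jt^{2j}F^j$ with all~$b_j>0$. Let~$N_t$ be the mean
of~$\Gamma(C_x^{-1})$ over this sphere. Then, on~$\cP_d$,
\[
\sum_jb_jt^{2j}S_{F^j}=(1-t^2)^{-16}N_t .
\]
So it suffices to show that $N_sN_t=N_tN_s$ for~$s\neq t$.

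Let~$|x|=s$ and~$|y|=t$, and put $e:=(x+y)/|x+y|$. Let~$x'$ and~$y'$ be the
images of~$x$ and~$y$ under the orthogonal map $v\mapsto2(v\cdot e)e-v$.
Then $x'+y'=x+y$ and $P(x')=P(e)P(x)P(e)$, and similarly for~$y'$. Both
$P(x)P(y)P(x+y)$ and $P(x+y)P(y)P(x)$ equal $P(x)P(y)P(x)+|y|^2P(x)$. Hence
\[
P(x')P(y')=P(e)P(x)P(y)P(e)=P(y)P(x),
\]
and so $C_{x'}C_{y'}=C_yC_x$. The map $(x,y)\mapsto(x',y')$ commutes with the
diagonal action of~$O(11)$ and sends each orbit to itself. It therefore
preserves the invariant measure on the product of the two spheres.
Averaging the identity
\[
\Gamma(C_{x'}^{-1})\Gamma(C_{y'}^{-1})=\Gamma(C_y^{-1})\Gamma(C_x^{-1})
\]
gives $N_sN_t=N_tN_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:Clifford}~(1)]
The Toeplitz operator with symbol~$|z|^{2i}F^j$ preserves each~$\cP_d$.
Integration in polar coordinates shows that its restriction to~$\cP_d$ is a
scalar multiple of~$S_{F^j}$. The claim follows from
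Lemma~\ref{lem:CliffordFock} and the density of polynomials.
\end{proof}

\subsection{The symmetry group}
Let~$H_0:=U(1)\cdot\Spin(11)\subset U(32)$, where~$\Spin(11)$ is generated by
the products~$P(x)P(y)$ for unit vectors~$x,y$. We show that~$F$ has no
further symmetries on~$\C^{32}$, by a dimension count for quadratic maps
between spheres in the spirit of~\cite{Woo68}.

\begin{lemma}\label{lem:Symmetry}
A unitary map of~$\C^n$ that preserves~$F$ lies in $H_0\times U(n-32)$.
\end{lemma}
\begin{proof}
For a unit vector~$x$, let~$E_x\subset\C^{32}$ be the eigenspace of~$P(x)$ for
the eigenvalue~$1$. Its real dimension is~$32$. We have
$x\cdot m(z)\leq|z|^2$, with equality exactly on~$E_x$. Hence
$|m(z)|\leq|z|^2$, and $z\in E_x$ if and only if $m(z)=|z|^2x$.
So distinct spaces~$E_x$ meet only in~$0$, and their union is the set
$Z:=\{z:F(z)=|z|^4\}$.

Let~$E\subset Z$ be a real linear subspace of dimension~$32$. Take a unit
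vector~$z\in E$ and put~$x:=m(z)$. The conditions
$\operatorname{Re}\langle P_jz,w\rangle=0$, $j=1,\ldots,11$, define a subspace
of~$E$ of dimension at least~$21$. Let~$w$ belong to it. Since~$z=P(x)z$, we
have $\operatorname{Re}\langle z,w\rangle=0$, and therefore
\[
|x+m(w)|=|m(z+w)|=1+|w|^2=|x|+|m(w)| .
\]
This forces $m(w)=|w|^2x$. Thus $\dim(E\cap E_x)\geq21$. Two subspaces of~$E$
of dimension at least~$21$ have a nonzero intersection, so~$x$ does not depend
on~$z$. Hence~$E=E_x$.

A unitary map~$U$ that preserves~$F$ preserves~$Z$, so it permutes the
spaces~$E_x$. Therefore it preserves their span~$\C^{32}$, and conjugation
by~$U$ maps each~$P(x)$ to some~$P(y)$. The resulting orthogonal map
of~$\R^{11}$ has determinant~$1$, because $P_1\cdots P_{11}$ is a scalar
on~$\C^{32}$. So this map is induced by an element of~$\Spin(11)$, and Schur's
lemma gives~$U|_{\C^{32}}\in H_0$.
\end{proof}

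\begin{fact}[\cite{VK78,Kac80}]\label{fac:Spherical}
If the representation of a compact connected group $H\subset U(N)$ on the
holomorphic polynomials on~$\C^N$ is multiplicity-free, then a Borel subgroup
of~$H_\C$ has an open orbit in~$\C^N$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{mthm:Clifford}~(2)]
An automorphism of~$\B^n$ that preserves~$|z|^2$ is unitary. By
Lemma~\ref{lem:Symmetry}, $H\subset H_1:=H_0\times U(n-32)$.
A Borel subgroup of the complexification of~$H_0$ has dimension
$1+5+25=31<32$. By Fact~\ref{fac:Spherical}, the polynomials on~$\C^{32}$
contain some irreducible representation of~$H_0$ twice. Since~$H_0$ contains
the scalars, this happens within one degree~$d$. So the commutant of~$H_1$
on~$\cP_d$ is not commutative.

Consider the map $a\mapsto T_a|_{\cP_d}$, from the polynomials of
bidegree~$(d,d)$ to $\operatorname{End}(\cP_d)$. It is injective, because~$\bar a$
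is a linear combination of products~$\psi\bar\chi$ with $\psi,\chi\in\cP_d$.
The two spaces have the same dimension, so the map is bijective, and it is
$U(n)$-equivariant. Two noncommuting elements of the commutant therefore come
from two $H_1$-invariant polynomial symbols. These symbols are $H$-invariant,
and their Toeplitz operators do not commute.
\end{proof}

\end{document}
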